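\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}

\begin{document}

\title[Components of line transversals are contractible]{A short proof
  that components of line transversals in $\R^3$ are contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cheong, Goaoc and Holmsen showed that the lines meeting all of
  $n \ge 2$ pairwise disjoint open convex sets in $\R^3$ form a space
  with acyclic components. We give a short proof that these components
  are contractible, for directed and undirected lines alike. Its
  geometric part is a single identity between convex combinations.
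\end{abstract}

\maketitle

\section{Introduction}

A line that meets each set in a family $F$ is called a {\em line
  transversal} to $F$. This note gives a short proof of the following
theorem of Cheong, Goaoc and Holmsen (\cite[Theorem~1]{cgh22},
\cite[Theorem~1.3]{cgh24}).

\begin{theorem}\label{thm:main}
  Let $F$ consist of $n \ge 2$ pairwise disjoint open convex sets in
  $\R^3$. Then each connected component of the space of line
  transversals to $F$, directed or undirected, is contractible, and in
  particular acyclic.
\end{theorem}

\noindent
The sets need not be bounded. {\em Acyclic} means that homology
vanishes in all positive degrees. This is the property proved
in~\cite{cgh22}; contractibility is stated in the abstract of that
paper.

\bigskip

We keep the plan of~\cite{cgh22}, which is to pass from lines to their
directions and to rule out holes in the resulting planar regions. We
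also keep its idea of tilting a direction that has no transversal in
such a way that any transversal would meet the sets in the wrong
order. In~\cite{cgh22} the tilt is found by reducing to two or three
sets with Helly's theorem, putting the halfplanes that contain their
projections in a normal form, and building, in each of the two cases,
a path to an arrangement of great circles given by separating planes.

The new observation is that the tilt can simply be written down, for
any number of sets: it is the difference of two points
(Lemma~\ref{lem:ray}). Helly's theorem, the normal forms, the case
distinction and the arrangement are then no longer needed. We also
replace the Vietoris--Begle mapping theorem, used in~\cite{cgh22} to
return from directions to lines, by a straight-line homotopy.

\subsection{Context and motivation}

The topology of spaces of transversals matters because of topological
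versions of Helly's theorem~\cite{cgg14,gpptw17,m14}, which turn
information on the homology of these spaces into conditions for a
transversal to exist. With this application in view,
Montejano~\cite[Lemma~3.1.3]{m14} showed that the first homology group
vanishes for the line transversals to three convex sets of which two
are disjoint. Colin de Verdi\`ere, Ginot and
Goaoc~\cite[Lemma~24]{cgg14} compared the homology of a space of line
transversals with that of its set of directions.

\bigskip

Prescribing the order in which a line meets the sets is a device that
goes back to Hadwiger~\cite{h57}. For disjoint balls in any dimension,
Borcea, Goaoc and Petitjean~\cite{bgp08} proved that the directions of
the transversals with a given order form a convex set. For general
convex sets the dimension does play a role: the extension of
Theorem~\ref{thm:main} to $\R^d$, conjectured in~\cite{cgh22,cgh24} in
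its acyclic form, was recently disproved by Jiang and
Tancer~\cite{jt26}. The last section records what our argument gives
in $\R^d$.

\section{Background}
\label{s:background}

Let $F$ be as in Theorem~\ref{thm:main}. We may assume that its members
are nonempty. Take a plane that has two of them strictly on opposite
sides, and write $\R^3 = \R^2 \times \R$ so that this plane is
horizontal, the last coordinate being the {\em height}. Then no
transversal is horizontal. The non-horizontal lines are parameterized
homeomorphically by the standard chart
\[ \ell(a,v) = \{(a+tv,\,t) : t \in \R\}, \qquad (a,v) \in \R^2 \times \R^2, \]
and we call $v$ the {\em slope} of $\ell(a,v)$. Let $X$ be the set of
pairs $(a,v)$ for which $\ell(a,v)$ is a transversal to $F$, and let
$T \subseteq \R^2$ be the set of slopes of transversals. The space of
directed transversals consists of two disjoint open copies of $X$, one
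pointing up and one pointing down, so it suffices to study $X$.

\bigskip

A transversal meets the members of $F$ in disjoint intervals, hence in
a well-defined order $K_1, \dots, K_n$ from bottom to top. If
$\ell(a,v)$ meets these open sets at heights $t_1 < \dots < t_n$, then
all nearby lines meet them at the same heights. Therefore $X$ and $T$
are open, and {\em the order is constant on each connected component
  of~$X$}.

\bigskip

We need one textbook fact about the plane~\cite[Theorem~13.11]{rudin},
a version of which is also used in~\cite{cgh22}.

\begin{lemma}\label{lem:plane}
  A nonempty connected open set $V \subseteq \R^2$ whose complement in
  the sphere $\R^2 \cup \{\infty\}$ is connected is homeomorphic to an
  open disk.
\end{lemma}

\section{Drawing rays from non-transversal slopes}

The next lemma contains all of the geometry. Its proof begins like
Radon's proof of Helly's theorem~\cite{r21}, by choosing points that
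lie in all sets but one.

\begin{lemma}\label{lem:ray}
  Let $K_1, \dots, K_n$ be nonempty convex sets in $\R^3$ with no
  transversal of slope $v$. There is a nonzero $w \in \R^2$ such that
  no line with slope on the ray $\{v + \lambda w : \lambda \ge 0\}$
  meets $K_1, \dots, K_n$ at increasing heights.
\end{lemma}

\begin{proof}
  Let $Q_i \subseteq \R^2$ be the image of $K_i$ under the projection
  $(p,t) \mapsto p - tv$, so that $a \in Q_i$ if and only if
  $\ell(a,v)$ meets $K_i$. The sets $Q_i$ are convex and nonempty, and
  they have no common point. A vector $w$ that works for a subsequence
  of $K_1, \dots, K_n$ works for the whole sequence, so we may assume
  that $Q_1, \dots, Q_n$ is a minimal family with no common point.
  Then $n \ge 2$ and we can choose
  \[ x \in Q_1 \cap \dots \cap Q_{n-1} \qquad \text{and} \qquad
     y \in Q_2 \cap \dots \cap Q_n. \]
  These points are distinct. We take $w = x - y$.

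  Suppose that a line $\ell(a, v + \lambda w)$ with $\lambda \ge 0$
  meets each $K_i$ at height $t_i$, where $t_1 < \dots < t_n$. Put
  $s_i = \lambda t_i$, so that $s_1 \le \dots \le s_n$. Projecting the
  meeting points gives $q_i = a + s_i(x-y) \in Q_i$, and for every $i$
  we have
  \begin{equation}\label{eq:key}
    \frac{q_i + (s_n - s_i)\,x + (s_i - s_1)\,y}{1 + s_n - s_1}
    \;=\; \frac{a + s_n x - s_1 y}{1 + s_n - s_1}.
  \end{equation}
  The left side is a convex combination of $q_i$, $x$ and $y$, in
  which $x$ has weight zero if $i = n$ and $y$ has weight zero if
  $i = 1$. It therefore lies in $Q_i$. The right side does not depend
  on $i$. So the sets $Q_i$ have a common point (see
  Figure~\ref{fig:trapezoid}), a contradiction.
\end{proof}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[x=1.3cm,y=0.85cm]
    \fill[gray!20] (1,0) -- (3,0) -- (2.6,3) -- cycle;
    \draw[->] (-0.6,3) -- (4.7,3) node[right] {$w$};
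    \draw (1,0) -- (3,0);
    \draw[thick] (0,3) -- (3,0);
    \draw[thick] (4,3) -- (1,0);
    \fill (1,0) circle (1.7pt) node[below] {$y$};
    \fill (3,0) circle (1.7pt) node[below] {$x$};
    \fill (0,3) circle (1.7pt) node[above] {$q_1$};
    \fill (2.6,3) circle (1.7pt) node[above] {$q_i$};
    \fill (4,3) circle (1.7pt) node[above] {$q_n$};
    \draw[fill=white] (2,1) circle (2.5pt);
  \end{tikzpicture}
  \caption{The segments $xq_1 \subseteq Q_1$ and $yq_n \subseteq Q_n$
    cross at the point~\eqref{eq:key}. For $1<i<n$, this point lies in
    the triangle $xyq_i \subseteq Q_i$.}
  \label{fig:trapezoid}
\end{figure}

\section{Finishing the proof}

To pass between lines and slopes we use the standard construction of a
continuous selection from convex sets, as found for instance
in~\cite{b68}.

\begin{lemma}\label{lem:slopes}
  The connected components of $X$ are the sets
  $X_V = \{(a,v) \in X : v \in V\}$, where $V$ is a connected component
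  of $T$, and $X_V$ is homotopy equivalent to~$V$.
\end{lemma}

\begin{proof}
  For fixed $v$, the set $\{a : (a,v) \in X\}$ is convex, being the
  intersection of the images of the members of $F$ under
  $(p,t) \mapsto p - tv$. The open sets $T_a = \{v : (a,v) \in X\}$,
  for $a \in \R^2$, cover $T$. Take a locally finite partition of
  unity $(\varphi_a)$ subordinate to this cover, and put
  $\sigma(v) = \sum_a \varphi_a(v)\, a$. Then $\sigma$ is continuous,
  and $(\sigma(v),v) \in X$ for all $v \in T$ by convexity. By
  convexity again, the homotopy
  \[ (a,v) \mapsto \big((1-s)\,a + s\,\sigma(v),\; v\big), \qquad 0 \le s \le 1, \]
  is a deformation retraction of $X_V$ onto
  $\{(\sigma(v),v) : v \in V\}$, which is a copy of $V$. In particular
  the sets $X_V$ are connected. As they are open and partition $X$,
  they are its components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
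  Let $V$ be a component of $T$. By Lemmas~\ref{lem:plane}
  and~\ref{lem:slopes}, it suffices to join each point
  $u \in \R^2 \setminus V$ to $\infty$ by a path that avoids $V$.

  Since $X_V$ is connected, all its lines meet the members of $F$ in
  the same order $K_1, \dots, K_n$. Go straight from $u$ to a nearest
  point $v$ of the closure of $V$ (possibly $v = u$). This segment,
  including $v$, avoids the open set $V$. As $V$ is closed in $T$, it
  follows that $v \notin T$. Continue from $v$ along the ray of
  Lemma~\ref{lem:ray}. This ray also avoids $V$, because each point of
  $V$ is the slope of a line that meets $K_1, \dots, K_n$ at increasing
  heights.
\end{proof}

\section{Concluding remarks}

The dimension entered the proof only through Lemma~\ref{lem:plane}. For
$n \ge 2$ pairwise disjoint open convex sets in $\R^d$, with $d \ge 3$,
all other steps hold as written, with slopes in $\R^{d-1}$. Each
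component of the space of line transversals is thus homotopy equivalent
to $\s^{d-1} \setminus C$ for some nonempty, compact and connected set
$C$. Alexander duality~\cite[Section~VI.8]{bredon} identifies the
reduced homology of $\s^{d-1} \setminus C$ in degree $k$ with the
reduced \v{C}ech cohomology of $C$ in degree $d-2-k$. Hence {\em the
  homology of the space of line transversals vanishes in every degree
  $k \ge d-2$}.

\bigskip

Some restriction on the degree is necessary: for each $k \ge 1$, Jiang
and Tancer~\cite{jt26} construct such a family in $\R^{3k+3}$ whose
space of line transversals has nonzero homology in degree $k$. We do
not know the smallest dimension in which this can happen. By the above
it is at least $k+3$.

\end{document}
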